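\documentclass{article}

\usepackage[top=3cm, bottom=3cm, left=2cm, right=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theoremIntro}{Theorem}
\newtheorem{propositionIntro}[theoremIntro]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\scal}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\g}{\nabla}
\newcommand{\di}{\mathrm{div}}
\newcommand{\lap}{\Delta}
\newcommand{\dr}{\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
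\newcommand{\Er}{\mathcal{E}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\n}{\vec{n}}
\newcommand{\ve}{\varepsilon}

\title{A short proof of energy quantization\\ for Willmore surfaces with bounded index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Martino's theorem that a sequence of Willmore surfaces in $\R^3$ with bounded energy and index loses no energy in the limit, even if the conformal classes degenerate. On a neck or a collar, the conservation law attached to rotations singles out an axis. A few integrations by parts show that the height function along this axis, once cut off, is an unstable direction on every portion of the neck that carries energy.
\end{abstract}

\section{Introduction}

The Willmore energy measures the bending of a surface. It comes from the theory of elasticity, and it has been studied in conformal geometry since Wilhelm Blaschke. For an immersion $\Phi$ of a closed oriented surface $\Sigma$ into $\R^3$, with induced metric $g$, mean curvature $H$ and traceless second fundamental form $\Ao$, its two usual forms are
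\begin{align*}
\Er(\Phi) := \int_\Sigma |\Ao|^2\, d\vol_g, & & W(\Phi) := \int_\Sigma H^2\, d\vol_g .
\end{align*}
Since $\Er = 2W-4\pi\chi(\Sigma)$, they have the same critical points, the Willmore immersions. We work with $\Er$, whose integrand is invariant under M\"obius transformations.\\

Consider a sequence of Willmore immersions with bounded energy. The $\ve$-regularity theorems of Ernst Kuwert and Reiner Sch\"atzle \cite{kuwert2001} and of Tristan Rivi\`ere \cite{riviere2008} allow one to split the surface into a limit, finitely many bubbles, and long cylinders joining them. The energy is said to be quantized if none of it remains in the cylinders. Yann Bernard and Tristan Rivi\`ere \cite{bernard2014} proved quantization when the conformal classes stay in a compact set. When they degenerate, Paul Laurain and Tristan Rivi\`ere \cite{laurain2018,laurain2018a} obtained the same decomposition, and proved quantization provided that a certain residue decays fast enough in the collars. Dorian Martino \cite{martino2025} then proved it under a bound on the Morse index, with no assumption on the residue.

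The cylinders have since been analysed through three-circle inequalities \cite{li2025,li2024,li2026}. In particular, Yuxiang Li, Hao Yin and Jie Zhou \cite{li2024} computed the lost energy in terms of the residue, and showed that the Gauss map converges to a geodesic.\\

To our knowledge, the argument of \cite{martino2025} is the only available proof of the bounded index theorem. It takes place in the de Sitter space. One chooses a M\"obius gauge at every scale, proves that the reparametrized conformal Gauss maps converge in $C^2$ to a light-like line, characterizes the variations of the conformal Gauss map which come from immersions, and finally expands the second variation along a corrected vector field.

In this work we stay in $\R^3$ and we identify no limit curve. We only use the vector field $Z=\n+H\Phi$, where $\n$ is the Gauss map. It solves the linear equation $\lap_g Z+|\Ao|^2Z=0$, so its angular momentum $c=\fint_{\s^1}Z\times\dr_tZ\,d\theta$ is constant along a cylinder. The first step is to show that the component of $Z$ in the direction of $c$ is negligible. Precise statements are given in Section \ref{section_main_results}.

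\begin{theoremIntro}\label{introA}
Let $\Cr_k$ be a neck or a collar region of a sequence of Willmore immersions with bounded energy. After passing to a subsequence and translating in $\R^3$, there are unit vectors $a_k\in\R^3$ such that
\begin{align*}
\int_{\Cr_k} |\g \scal{Z_k}{a_k}|^2 + |A_k|^2\scal{\n_k}{a_k}^2\, d\vol_{g_k} \xrightarrow[k\to\infty]{} 0 .
\end{align*}
\end{theoremIntro}

The second term is the squared norm of the Hessian of the height function $\scal{\Phi_k}{a_k}$. On functions with small Hessian, only one term of the second variation matters.

\begin{propositionIntro}\label{introB}
There is a universal constant $C$ such that, for every Willmore immersion $\Phi:\Sigma\to\R^3$ and every $u\in C^\infty(\Sigma)$,
\begin{align*}
\frac{d^2}{ds^2}\Er(\Phi+su\n)_{|s=0} \leq \int_\Sigma -4u\,\Ao(\g u,\g H) + C\left(|\g^2u|^2+|A|^4u^2\right) d\vol_g .
\end{align*}
\end{propositionIntro}

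For the height function, Theorem \ref{introA} shows that the first term is $-2|\Ao_k|^2$ up to an error which is small in $L^1$. Hence every portion of the cylinder with a definite amount of energy is unstable, and we recover the main theorem of \cite{martino2025}.

\begin{theoremIntro}[Martino]\label{introC}
Let $h_k$ be metrics of constant curvature on a closed surface $\Sigma$, with normalized volume if needed, such that $(\Sigma,h_k)$ converges to a nodal surface with components $\tilde\Sigma^1,\dots,\tilde\Sigma^q$. Let $\Phi_k:(\Sigma,h_k)\to\R^3$ be conformal Willmore immersions with
\begin{align*}
\sup_k\Big(\Er(\Phi_k)+\Ind_\Er(\Phi_k)\Big)<\infty .
\end{align*}
Then a subsequence has limits $\Phi^l_\infty:\tilde\Sigma^l\to\R^3$ and bubbles $\omega_1,\dots,\omega_p:\s^2\to\R^3$, all of them possibly branched immersions which are Willmore outside a finite set, for which
\begin{align}\label{identity}
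\lim_{k\to\infty}\Er(\Phi_k)=\sum_{l=1}^q\Er(\Phi^l_\infty)+\sum_{j=1}^p\Er(\omega_j).
\end{align}
\end{theoremIntro}

The analytic results that we quote are the $\ve$-regularity, the bound on the conformal factor and the removal of punctures (Theorems \ref{eps_reg}, \ref{conf_factor} and \ref{removal}). None of them involves the index or the energy of necks. We use no result of \cite{martino2025} or \cite{li2024}, and no earlier quantization theorem. The one of \cite{bernard2014}, for $\Er$ in $\R^3$, comes as a by-product, see Remark \ref{rk_separating}.

Several ideas are borrowed. The plan of placing one unstable direction on each of many subcylinders is that of \cite{martino2025}, which follows the work of Yuxiang Li, Lei Liu and Youde Wang \cite{li2017} on harmonic maps. Martino's variations are built by cutting off a constant vector of $\R^{4,1}$, and our height function is their Euclidean counterpart. The field $Z$ consists of three components of the conformal Gauss map, whose harmonicity is classical \cite{bryant1984}. The vector $c$ is a form of the rotational residue of \cite{riviere2008,bernard2016,laurain2018a}, written through the conformal Gauss map as in \cite{marque2021}. The choice of $a_k$ is suggested by the limit geodesic of \cite{li2024}. Testing an equation against the nonradial part of its solution goes back to \cite{sacks1981,ding1995}. Our contribution is the direct estimate of Theorem \ref{introA}, and the observation that such a rough estimate is enough.\\

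\textbf{Organization of the paper:}\\
Section \ref{section_preliminaries} fixes the notations and states the quoted results. Section \ref{section_bounded} describes the necks. Section \ref{section_main_results} contains the precise statements and the idea of the proof. Theorem \ref{introA}, Proposition \ref{introB} and Theorem \ref{introC} are proved in Sections \ref{proof_axis}, \ref{proof_second} and \ref{proof_quantization}. The standard extraction of bubbles is included in Appendix \ref{appendix} for completeness.

\section{Preliminaries and notations}\label{section_preliminaries}

\subsection{Willmore energy}

Given an immersion $\Phi$ into $\R^3$ with Gauss map $\n$ and Gauss curvature $K$, we let $A_{ij}:=\scal{\dr^2_{ij}\Phi}{\n}$, $H:=\frac12\mathrm{tr}_gA$ and $\Ao:=A-Hg$. The symbols $\g$, $\di$, $\lap_g$ and the norms of tensors refer to $g$. We identify tangent vectors with their images in $\R^3$, and symmetric $2$-tensors with endomorphisms. In a conformal chart we write $g=e^{2\lambda}|dz|^2$, and we denote by $D$ and $\lap$ the \emph{flat} gradient and Laplacian. We will use the classical identities
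\begin{gather}
\g^2\Phi=A\,\n,\qquad \di\Ao=\g H,\qquad \lap_g\n=-2\g H-|A|^2\n, \label{structure}\\
|A|^2=|\Ao|^2+2H^2=2|\Ao|^2+2K,\qquad |\Ao X|^2=\tfrac12|\Ao|^2|X|^2, \label{algebra}\\
-\lap\lambda=Ke^{2\lambda}=\scal{\n}{\dr_1\n\times\dr_2\n}. \label{liouville}
\end{gather}
On a closed surface, \eqref{algebra} gives $\int_\Sigma|A|^2d\vol_g=2\Er(\Phi)+4\pi\chi(\Sigma)$. We write $\Er(\Phi;\Omega)$ for the energy in a subset $\Omega$.

The first variation of $\Er$ in the direction $u\n$ is $2\int_\Sigma u\,(\lap_gH+|\Ao|^2H)\,d\vol_g$, so the Willmore equation reads
\begin{align}\label{willmore}
\lap_gH+|\Ao|^2H=0 .
\end{align}
For a Willmore immersion, we set $\delta^2\Er_\Phi(u):=\frac{d^2}{ds^2}\Er(\Phi+su\n)_{|s=0}$. The index $\Ind_\Er(\Phi)$ is the largest dimension of a subspace of $C^\infty(\Sigma)$ on which $\delta^2\Er_\Phi$ is negative definite.

\begin{theorem}[{$\ve$-regularity, \cite[Theorem I.5]{riviere2008}, as stated in \cite[Section 1.5]{laurain2018a}}]\label{eps_reg}
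There is $\ve_0>0$ such that every conformal Willmore immersion $\Phi:B_1\to\R^3$ with $\ve^2:=\int_{B_1}|A|^2d\vol_g\leq\ve_0$ and $\|D\lambda\|_{L^{2,\infty}(B_1)}\leq M$ satisfies $|D^l\n|\leq C(l,M)\,\ve$ on $B_{1/2}$, for all $l\geq1$.
\end{theorem}

On $B_{1/4}$, equation \eqref{liouville} then bounds $D^l\lambda$, and the first identity in \eqref{structure} bounds $e^{-\lambda}D^l\Phi$, for all $l\geq1$. So a sequence of such immersions subconverges smoothly up to similarities of $\R^3$. Since $2H=-e^{-2\lambda}\scal{D\Phi}{D\n}$, we also get
\begin{align}\label{eps_consequence}
|D\lambda|\leq C(M),\qquad e^{\lambda}\big(|A|+|DH|\big)\leq C(M)\,\ve\qquad\text{on }B_{1/4}.
\end{align}

\subsection{Three components of the conformal Gauss map}

Let $\Phi$ be a Willmore immersion and $Z:=\n+H\Phi$. From $\dr_i\n=-A\,\dr_i\Phi$ we obtain
\begin{align}\label{dZ}
\dr_iZ=(\dr_iH)\,\Phi-\Ao\,\dr_i\Phi .
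\end{align}
Adding $\lap_g(H\Phi)=(\lap_gH)\Phi+2\g H+2H^2\n$ to the last identity in \eqref{structure} and using \eqref{willmore}, we find
\begin{align}\label{eqZ}
\lap_gZ+|\Ao|^2Z=0 .
\end{align}
Hence $\di(Z\times\g Z)=0$. If $\Phi$ is conformal on a cylinder with coordinates $(t,\theta)$, the vector
\begin{align}\label{residue}
c:=\fint_{\{t\}\times\s^1}Z\times\dr_tZ\,d\theta
\end{align}
is therefore independent of $t$. Both $Z$ and $c$ depend on the origin of $\R^3$, which will be chosen in Lemma \ref{shape}.

\subsection{Degenerating surfaces}

We refer to \cite{hummel1997} and \cite[Section 1.4]{laurain2018a} for the convergence of $(\Sigma,h_k)$ to a nodal surface $(\tilde\Sigma,\tilde h)$. The components $\tilde\Sigma^l$ are closed Riemann surfaces with finitely many punctures, and there are embeddings $\psi_k:\tilde\Sigma\to\Sigma$ along which the conformal structures converge smoothly on compact sets. The rest of $\Sigma$ consists of finitely many collars, which are conformal to cylinders of diverging length. For degenerating tori, $\tilde\Sigma$ is a twice punctured sphere and there is one collar. The case without any collar is allowed.

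The next two results are only needed to extract the bubbles.

\begin{theorem}[{\cite[Section 2 and Theorem 3.1]{laurain2018}}]\label{conf_factor}
Let $\Phi_k:(\Sigma,h_k)\to\R^3$ be conformal immersions with bounded energy. There is $M$ independent of $k$ such that $\|D\lambda_k\|_{L^{2,\infty}}\leq M$ in every chart of the following conformal atlas: discs of fixed radius covering the thick part, and a round annulus of $\C$ for each collar. A degenerating torus is covered by two such annuli.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{kuwert2012}}]\label{removal}
A smooth conformal immersion $B_1\setminus\{0\}\to\R^3$ with finite area and $\int|A|^2d\vol_g<\infty$ extends to a possibly branched $W^{2,2}$ conformal immersion of $B_1$.
\end{theorem}

\section{Sequences of Willmore immersions with bounded energy}\label{section_bounded}

\subsection{Bubble compactness}

Neck regions and collar regions play the same role below, so we call both of them necks. For immersions $\Phi_k$ of a cylinder, we let
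\begin{align*}
Q_t:=[t-1,t+1]\times\s^1, & & \ve_k(t):=\left(\int_{Q_t}|A_k|^2\,d\vol_{g_k}\right)^{\frac12}.
\end{align*}

\begin{defi}\label{def_neck}
The cylinders $\Cr_k=[0,T_k]\times\s^1$ form a neck for $(\Phi_k)$ if, for some $R_k\to\infty$, each $\Phi_k$ is a conformal Willmore immersion of $[-R_k-1,T_k+R_k+1]\times\s^1$ and
\begin{align*}
\sup_k\ \sup_{t\in[-R_k,T_k+R_k]}\|D\lambda_k\|_{L^{2,\infty}(Q_t)}<\infty, & & \lim_{k\to\infty}\ \sup_{t\in[-R_k,T_k+R_k]}\ve_k(t)=0 .
\end{align*}
We speak of a neck in $\Sigma$ when the larger cylinders are conformally embedded in $(\Sigma,h_k)$.
\end{defi}

The following decomposition is known, see \cite[Section III]{bernard2014} and \cite[Section 2]{laurain2018a}. It is also the starting point of \cite{martino2025}. Appendix \ref{appendix} derives it, in this exact form, from the three quoted theorems.

\begin{proposition}[Weak bubble convergence]\label{weak}
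Assume that $(\Sigma,h_k)$ converges to $\tilde\Sigma$, and let $\Phi_k:(\Sigma,h_k)\to\R^3$ be conformal Willmore immersions with bounded energy. Along a subsequence, there are finitely many necks $\Cr^i_k$ in $\Sigma$ and possibly branched immersions $\Phi^l_\infty:\tilde\Sigma^l\to\R^3$ and $\omega_j:\s^2\to\R^3$, Willmore outside a finite set, such that
\begin{align}\label{decomposition}
\Er(\Phi_k)=\sum_{l=1}^q\Er(\Phi^l_\infty)+\sum_{j=1}^p\Er(\omega_j)+\sum_i\Er(\Phi_k;\Cr^i_k)+o(1).
\end{align}
Up to M\"obius transformations and away from finitely many points, $\Phi^l_\infty$ is the $C^\infty_{loc}$ limit of $\Phi_k\circ\psi_k$, and $\omega_j$ is the $C^\infty_{loc}$ limit of rescalings $\Phi_k(x^j_k+r^j_k\,\cdot)$ in a chart.
\end{proposition}

\subsection{A priori estimates on necks and collars}

At every scale, a neck is close to a multiply covered plane. We put the origin at the common centre of these planes.

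\begin{lemma}\label{shape}
Let $\Cr_k$ be a neck. After passing to a subsequence, possibly reversing the cylinders, and translating each $\Phi_k$, there is an integer $m\geq1$ such that, uniformly on $\Cr_k$,
\begin{align*}
\dr_t\lambda_k=m+o(1), & & \Phi_k=\tfrac1m\dr_t\Phi_k+o(e^{\lambda_k}).
\end{align*}
\end{lemma}

\begin{proof}
Take any $t_k\in[0,T_k]$. By $\ve$-regularity, the maps $e^{-\lambda_k(t_k,0)}\big(\Phi_k(t_k+\cdot,\cdot)-\Phi_k(t_k,0)\big)$ subconverge in $C^\infty_{loc}(\R\times\s^1)$ to a conformal immersion with $A=0$ and $|D\lambda|\leq C$. Its image lies in a plane, so we can view it as an entire $2\pi i$-periodic function $f$ of $z=t+i\theta$, with $f'\neq0$ and $|f''/f'|=|D\lambda|\leq C$. By Liouville's theorem, $f'(z)=f'(0)e^{mz}$ with $|m|\leq C$. The periodicity of $f'$ gives $m\in\Z$, and that of $f$ gives $m\neq0$. Thus $\dr_t\lambda=m$, and $f-\frac1m\dr_tf$ is constant.

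Since $t_k$ was arbitrary, $\dr_t\lambda_k$ is uniformly close to a finite set of nonzero integers. As $\Cr_k$ is connected, it is close to a single one, $m$, which we may assume independent of $k$. Replacing $(t,\theta)$ by $(T_k-t,-\theta)$ if needed, we have $m\geq1$. The same compactness argument shows that $F_k:=\Phi_k-\frac1m\dr_t\Phi_k$ satisfies $|DF_k|=o(e^{\lambda_k})$ uniformly.

Translate $\Phi_k$ so that $F_k(0,0)=0$. We integrate $DF_k$ first along $\{0\}\times\s^1$, where $\lambda_k$ has bounded oscillation, and then along $[0,t]\times\{\theta\}$, where $\lambda_k(s,\theta)\leq\lambda_k(t,\theta)-\frac12(t-s)$. This gives $|F_k|=o(e^{\lambda_k})$.
\end{proof}

We call such a neck \emph{normalized}. By \eqref{eps_consequence}, Lemma \ref{shape} and $\n_k\perp\dr_t\Phi_k$, there are a constant $C$ and positive numbers $\delta_k\to0$ such that, for $k$ large and at every point $(t,\theta)\in\Cr_k$,
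\begin{equation}\label{apriori}
\begin{gathered}
|D\lambda_k|\leq C,\qquad e^{\lambda_k}\big(|A_k|+|DH_k|\big)\leq C\ve_k(t),\qquad \ve_k(t)\leq\delta_k\leq 1,\\
|\Phi_k|\leq Ce^{\lambda_k},\qquad |\scal{\n_k}{\Phi_k}|\leq\delta_ke^{\lambda_k}.
\end{gathered}
\end{equation}
These are the only estimates on necks used in Sections \ref{proof_axis} to \ref{proof_quantization}.

\section{Main results}\label{section_main_results}

\subsection{Statements}

On a normalized neck, let $c_k$ be the vector \eqref{residue} and set
\begin{align*}
\Lambda_k:=\int_0^{T_k}\ve_k(t)^2dt\leq2\int_{[-1,T_k+1]\times\s^1}|A_k|^2d\vol_{g_k}, & & b_k:=\ve_k(0)+\ve_k(T_k)\leq2\delta_k .
\end{align*}
The following is the precise form of Theorem \ref{introA}.

\begin{theorem}\label{axis}
Let $\Cr_k$ be a normalized neck and let $a_k\in\R^3$ be any unit vector with $a_k\times c_k=0$. Then, for $k$ large,
\begin{align*}
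\int_{\Cr_k}|\g\scal{Z_k}{a_k}|^2+|A_k|^2\scal{\n_k}{a_k}^2\,d\vol_{g_k}\leq C\left(\delta_k^{1/2}\Lambda_k+b_k\right).
\end{align*}
\end{theorem}

Such a vector $a_k$ always exists, and the right-hand side tends to $0$ when the energy is bounded. In view of Proposition \ref{weak}, Theorem \ref{introC} follows from the next statement.

\begin{theorem}\label{quantization}
Under the assumptions of Theorem \ref{introC}, every neck $\Cr_k$ in $\Sigma$ satisfies $\Er(\Phi_k;\Cr_k)\to0$. Consequently, the limits and bubbles of Proposition \ref{weak} satisfy \eqref{identity}.
\end{theorem}

\subsection{Sketch of the proofs}

On a normalized neck, $Z$ is close to $\n$ and almost independent of $\theta$. Equation \eqref{eqZ} then resembles the motion of a point under a central force. Such a motion stays in the plane orthogonal to its angular momentum, and Theorem \ref{axis} is an integrated version of this fact.

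Let $w=\scal{\Phi}{a}$. If $\scal{Z}{a}$ and $\scal{\n}{a}$ were exactly zero, we would have $\g^2w=0$, $|\g w|=1$ and, by \eqref{dZ}, $w\g H=\Ao\g w$. The main term in Proposition \ref{introB} would then be $-4|\Ao\g w|^2=-2|\Ao|^2$. Cutting off $w$ over a length $\ell$ costs $O(1/\ell)$. This is negligible, because a portion of a neck with a definite amount of energy is very long.

\section{Proof of Theorem \ref{axis}}\label{proof_axis}

We drop the index $k$. In this section, integrals over $\Cr=[0,T]\times\s^1$ are taken with respect to $dt\,d\theta$, and $f^*(t):=\fint_{\s^1}f(t,\theta)\,d\theta$. Let $V:=e^{2\lambda}|\Ao|^2$, so that $\lap Z=-VZ$ and $\lap H=-VH$. By \eqref{dZ} we have $\scal{\n}{\dr_tZ}=(\dr_tH)\scal{\n}{\Phi}$. Hence \eqref{dZ} and \eqref{apriori} give
\begin{align}\label{boundsZ}
V\leq C\ve^2,\qquad |Z-\n|+|D\n|+|DZ|\leq C\ve,\qquad |\scal{\n}{\dr_tZ}|\leq C\delta\ve .
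\end{align}
We set
\begin{align}\label{def_wy}
w:=\scal{\Phi}{a},\qquad n_a:=\scal{\n}{a},\qquad y:=\scal{Z}{a}=n_a+Hw .
\end{align}

\underline{The nonradial part of $Z$:}\\
The function $\dr_t(Z-Z^*)$ has zero average on each circle, and $|Z-Z^*|\leq C\ve$. An integration by parts yields
\begin{equation}\label{nonradial}
\begin{aligned}
\int_\Cr|D(Z-Z^*)|^2&=\int_\Cr\scal{D(Z-Z^*)}{DZ}\\
&=\int_\Cr V\scal{Z-Z^*}{Z}+\left[\int_{\s^1}\scal{Z-Z^*}{\dr_tZ}d\theta\right]_0^T\leq C\int_0^T\ve^3dt+Cb^2\leq C\delta(\Lambda+b).
\end{aligned}
\end{equation}

\underline{The radial part of $Z$:}\\
Fix $t$ and let $N:=\n(t,0)$. On the circle $\{t\}\times\s^1$, both $Z$ and $\n$ are within $C\ve$ of $N$. So \eqref{residue} and \eqref{boundsZ} give
\begin{align*}
N\times\dr_tZ^*=c+O(\ve^2), & & \scal{N}{\dr_tZ^*}=O(\delta\ve).
\end{align*}
Every $v\in\R^3$ satisfies $v=(N\times v)\times N+\scal{N}{v}N$, hence $\dr_tZ^*=c\times N+O(\delta\ve)$. Since $a\times c=0$, the vector $c\times N$ is orthogonal to $a$. Therefore $|\dr_ty^*|\leq C\delta\ve$. Together with \eqref{nonradial}, this proves
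\begin{align}\label{Dy}
\int_\Cr|Dy|^2\leq C\delta(\Lambda+b).
\end{align}
By conformal invariance of the Dirichlet integral, this bounds the first term in Theorem \ref{axis}.\\

\underline{The curvature term:}\\
We multiply $\lap y=-Vy$ by $y$ and integrate by parts:
\begin{align}\label{Vy}
\int_\Cr e^{2\lambda}|\Ao|^2y^2\leq\int_\Cr|Dy|^2+Cb .
\end{align}
Next we apply Green's formula to $w$ and $Hy$. They satisfy $\lap w=2e^{2\lambda}Hn_a$ and $\lap(Hy)=2\,DH\cdot Dy-2VHy$, as well as $|w|+|Dw|\leq Ce^\lambda$ and $|Hy|+|D(Hy)|\leq C\ve e^{-\lambda}$. Thus
\begin{align}\label{Hy}
\int_\Cr e^{2\lambda}H^2n_ay=\int_\Cr w\,(DH\cdot Dy-VHy)+O(b)\leq C\int_\Cr\left(\ve|Dy|+\ve^3\right)+Cb\leq C\left(\delta^{1/2}\Lambda+b\right),
\end{align}
where the last step uses $\ve|Dy|\leq\delta^{1/2}\ve^2+\delta^{-1/2}|Dy|^2$ and \eqref{Dy}. Since $|y-n_a|\leq C\delta$, replacing $y$ by $n_a$ in the left-hand sides of \eqref{Vy} and \eqref{Hy} costs at most $C\delta\Lambda$. We conclude with $|A|^2=|\Ao|^2+2H^2$. \qed

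\begin{remark}\label{rk_separating}
If $c_k=0$, every unit vector is admissible. Summing over an orthonormal basis, we get
\begin{align}\label{zero_residue}
\int_{\Cr_k}|A_k|^2d\vol_{g_k}\leq C\left(\delta_k^{1/2}\Lambda_k+b_k\right).
\end{align}
By the divergence theorem, $c_k=0$ whenever the circles of the neck separate $\Sigma$. This covers all the necks when the conformal classes do not degenerate, which is the setting of \cite{bernard2014}.
\end{remark}

\section{Proof of Proposition \ref{introB}}\label{proof_second}

A dot denotes the derivative at $s=0$ along $\Phi+su\n$. The metric and the shape operator vary by the classical formulas $\dot g=-2uA$ and $(A^i_j)^{\displaystyle\cdot}=\g^i\g_ju+uA^i_lA^l_j$. By the first one, the variations of $\sqrt{\det g}$ and of $g^{ij}\sqrt{\det g}$ are $-2Hu\sqrt{\det g}$ and $2u\Ao^{ij}\sqrt{\det g}$. Writing $P:=\lap_g+|\Ao|^2$, we obtain
\begin{align*}
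\dot\lap_gf=2\,\di(u\Ao\g f)+2Hu\lap_gf,\qquad
\dot H=\tfrac12Pu+H^2u,\qquad
\big(|\Ao|^2\big)^{\displaystyle\cdot}=2\langle\Ao,\g^2u\rangle+4H|\Ao|^2u .
\end{align*}
Using \eqref{willmore}, we deduce
\begin{align*}
(PH)^{\displaystyle\cdot}=P\left(\tfrac12Pu+H^2u\right)+2\,\di(u\Ao\g H)+2H\langle\Ao,\g^2u\rangle+2H^2|\Ao|^2u .
\end{align*}
Since $PH=0$ at $s=0$, differentiating the first variation gives $\delta^2\Er_\Phi(u)=2\int_\Sigma u\,(PH)^{\displaystyle\cdot}\,d\vol_g$. After integration by parts,
\begin{align}\label{second_variation}
\delta^2\Er_\Phi(u)=\int_\Sigma-4u\,\Ao(\g u,\g H)+(Pu)^2+2H^2u\,Pu+4Hu\langle\Ao,\g^2u\rangle+4H^2|\Ao|^2u^2\ d\vol_g .
\end{align}
Each of the last four terms is bounded by $C\left(|\g^2u|+|A|^2|u|\right)^2$. \qed

\section{Proof of Theorem \ref{quantization}}\label{proof_quantization}

\subsection{Setting}

Suppose that $\Er(\Phi_k;\Cr_k)\geq\mu>0$ along a subsequence. Translations change neither the energy nor the index, so we may assume that the neck is normalized. We choose $a_k$ as in Theorem \ref{axis}, keep the notations \eqref{def_wy}, and again drop the index $k$. Since $\Lambda$ is bounded and $b\leq2\delta\to0$, Theorem \ref{axis} gives
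\begin{align}\label{small}
\int_\Cr|\g y|^2+|A|^2n_a^2\,d\vol_g=o(1).
\end{align}

\subsection{Second variation along the height function}

\begin{lemma}\label{test}
Let $\rho=\rho(t)$ be a smooth function with values in $[0,1]$ and compact support in $(0,T)$, and let $\kappa:=|\rho'|+|\rho''|$. Then $u:=\rho w$, extended by zero to $\Sigma$, satisfies
\begin{align*}
\delta^2\Er_\Phi(u)\leq-2\int_\Cr\rho^2|\Ao|^2d\vol_g+C\int_0^T\kappa^2dt+o(1),
\end{align*}
where $C$ and $o(1)$ do not depend on $\rho$.
\end{lemma}

\begin{proof}
The vector $\g w$ is the tangential part of $a$. With \eqref{structure} and \eqref{dZ}, this gives
\begin{align}\label{height}
|\g w|^2=1-n_a^2,\qquad \g^2w=n_aA,\qquad w\g H=\Ao\g w+\g y .
\end{align}
By \eqref{apriori}, we have $|w|\leq Ce^\lambda$, $|\g\rho|\leq e^{-\lambda}\kappa$ and $|\g^2\rho|\leq Ce^{-2\lambda}\kappa$. Hence $|\g^2u|\leq|n_a||A|+Ce^{-\lambda}\kappa$ and $|A||u|\leq C\delta$. By \eqref{small},
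\begin{align*}
\int_\Cr|\g^2u|^2+|A|^4u^2\,d\vol_g\leq C\int_0^T\kappa^2dt+o(1).
\end{align*}
For the main term of Proposition \ref{introB}, we use \eqref{height} and \eqref{algebra}:
\begin{align*}
u\,\Ao(\g u,\g H)&=\rho^2\,\Ao(\g w,w\g H)+\rho w^2\Ao(\g\rho,\g H)\\
&=\tfrac12\rho^2|\Ao|^2-\tfrac12\rho^2|\Ao|^2n_a^2+\rho^2\Ao(\g w,\g y)+\rho w^2\Ao(\g\rho,\g H).
\end{align*}
The integrals of the second and third terms are $o(1)$, by \eqref{small}, the Cauchy-Schwarz inequality and the energy bound. By \eqref{apriori}, the last term is bounded by $Ce^{-2\lambda}\kappa\ve^2\leq Ce^{-2\lambda}(\kappa^2+\delta^2\ve^2)$. Its integral is thus at most $C\int_0^T\kappa^2dt+o(1)$ in absolute value.
\end{proof}

\subsection{Lower bound on the index}

Fix an integer $J\geq1$. Choose $0=t_0<t_1<\dots<t_{3J}=T$ such that the cylinders $[t_{i-1},t_i]\times\s^1$ all have the same energy, which is at least $\frac{\mu}{3J}$. Since $e^{2\lambda}|\Ao|^2\leq C\delta^2$, the smallest of their lengths, denoted by $\ell$, tends to infinity with $k$.

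For $1\leq j\leq J$, let $\rho_j$ be a cut-off function equal to $1$ on $[t_{3j-2},t_{3j-1}]$, which decreases to $0$ on each side over a length $\ell/2$, with $|\rho_j'|+|\rho_j''|\leq C/\ell$. It is supported in $(t_{3j-3},t_{3j})$. By Lemma \ref{test},
\begin{align*}
\delta^2\Er_\Phi(\rho_jw)\leq-\frac{2\mu}{3J}+\frac{C}{\ell}+o(1)<0
\end{align*}
for $k$ large. The functions $\rho_1w,\dots,\rho_Jw$ have disjoint supports, so by \eqref{second_variation} they span a space of dimension $J$ on which $\delta^2\Er_\Phi$ is negative definite. Taking $J>\sup_k\Ind_\Er(\Phi_k)$, we reach a contradiction. Hence $\Er(\Phi_k;\Cr_k)\to0$ for every neck, and \eqref{decomposition} becomes \eqref{identity}. \qed

\begin{remark}
By \eqref{liouville} and Lemma \ref{shape}, $\int_{\Cr_k}K_k\,d\vol_{g_k}=-\big[\int_{\s^1}\dr_t\lambda_k\,d\theta\big]_0^{T_k}\to0$. So by \eqref{algebra}, the integrals of $H_k^2$ and $|A_k|^2$ over the necks tend to zero as well.
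\end{remark}

\appendix

\section{Extraction of the bubbles}\label{appendix}

We prove Proposition \ref{weak}. The procedure is the usual one, and it terminates because of the following gap. The proof of the gap uses Lemma \ref{shape} and Theorem \ref{axis}, which do not rely on Proposition \ref{weak}.

\begin{lemma}\label{gap}
For every $M'$ there is $\ve_1>0$ such that any conformal Willmore immersion of $\R\times\s^1$ with $\sup_t\|D\lambda\|_{L^{2,\infty}(Q_t)}\leq M'$ and $\int|A|^2d\vol_g<\ve_1$ is planar.
\end{lemma}

\begin{proof}
Otherwise there are such immersions $\Phi_k$ with $0<E_k:=\int|A_k|^2d\vol_{g_k}\to0$. As in Lemma \ref{shape}, we may assume that $\dr_t\lambda_k\to m\geq1$ uniformly on $\R\times\s^1$. For fixed $k$, we have $\ve_k(t)\to0$ as $|t|\to\infty$. So after a shift in $t$, we can choose $\Cr_k=[0,T_k]\times\s^1$ with $\int_{\Cr_k}|A_k|^2d\vol_{g_k}\geq E_k/2$ and $b_k=o(E_k)$. This is a neck, with $\Lambda_k\leq2E_k$. Once it is normalized, the proof of Lemma \ref{shape} gives \eqref{apriori} on all of $[0,\infty)\times\s^1$. Thus $|c_k|\leq C\ve_k(t)$ for every $t\geq0$, which forces $c_k=0$. Now \eqref{zero_residue} reads $E_k/2\leq o(E_k)$, a contradiction.
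\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
We pass to subsequences freely, and convergence is understood up to similarities of $\R^3$. We only use the charts of Theorem \ref{conf_factor} and their compositions with maps $z\mapsto x+rz$, which preserve the bound $M$. A round annulus in such a chart becomes a cylinder through $z=x+e^{t+i\theta}$. On this cylinder, $\|D\lambda_k\|_{L^{2,\infty}(Q_t)}\leq M'$ with $M'$ depending only on $M$.\\

\underline{One step:}\\
Suppose that $\Phi_k$ is read on larger and larger compact subsets of $S$, where $S$ is some $\tilde\Sigma^l$ or $\C\setminus\{0\}$. Since $\int_\Sigma|A_k|^2d\vol_{g_k}$ is bounded, the $\ve$-regularity gives smooth convergence to a conformal Willmore immersion on $S$ minus finitely many concentration points, near which $D\n_k$ is unbounded. Around each of these points, let $x_k$ maximize $|D\n_k|$ on a small closed disc, and let $r_k:=|D\n_k(x_k)|^{-1}\to0$. Then $x_k$ tends to the concentration point. The Gauss map of $\Phi_k(x_k+r_k\,\cdot)$ has gradient at most $1$, with equality at the origin. So these maps converge smoothly on $\C$ to a nonplanar bubble. It is joined to the limit on $S$ by the annulus $B_{r_0}(x_k)\setminus B_{r_k}(x_k)$, where $r_0$ is small and fixed.\\

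\underline{Iteration:}\\
We first apply this step to each $\tilde\Sigma^l$. It cuts $\Sigma$ into compact pieces on which $\Phi_k$ converges smoothly, and finitely many cylinders $[0,L_k]\times\s^1$ with $L_k\to\infty$, namely the collars and the above annuli. At bounded distance from each end of a cylinder, $\Phi_k$ converges smoothly to the adjacent limit.

Suppose that on one of the cylinders there is $t_k$ with $t_k\to\infty$, $L_k-t_k\to\infty$ and $\ve_k(t_k)$ bounded away from $0$ along a subsequence. We rescale the chart so that $\{t=t_k\}$ becomes the unit circle, and we apply the step with $S=\C\setminus\{0\}$. The result is a decomposition of the same kind. It contains a new nonplanar bubble, smooth on $\C$ if there is a concentration point, and smooth on $\C\setminus\{0\}$ otherwise. By Lemma \ref{gap}, each such bubble takes at least $\ve_1$ from $\int_\Sigma|A_k|^2d\vol_{g_k}$ in the limit, and different bubbles occupy disjoint regions. So the iteration stops.

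At that stage, for any $R_k\to\infty$ with $4R_k<L_k$, we have $\sup_{[R_k,L_k-R_k]}\ve_k\to0$ on each cylinder. Hence the cylinders $[2R_k,L_k-2R_k]\times\s^1$ are necks. If $R_k$ grows slowly enough, a diagonal argument shows that the energy outside these necks tends to the sum of the energies of all the limits. This is \eqref{decomposition}.\\

\underline{The punctures:}\\
Let $\Psi$ be one of the limits, and write a neighbourhood of one of its punctures as $[0,\infty)\times\s^1$. Since $\int|A|^2d\vol_g<\infty$, the compactness argument of Lemma \ref{shape} gives $\dr_t\lambda\to m\in\Z\setminus\{0\}$ and $D(\Psi-\frac1m\dr_t\Psi)=o(e^\lambda)$ as $t\to\infty$. If $m<0$, then $\Psi$ has a finite limit at the puncture. If $m>0$, then $\Psi=\frac1m\dr_t\Psi+o(e^\lambda)$ by integration, and $|\Psi|\to\infty$. In particular, some point $x_0\in\R^3$ lies outside the closure of the image of $\Psi$.

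We compose $\Psi$ with the inversion centred at $x_0$, which preserves $|\Ao|^2d\vol_g$ and the Willmore equation. The new conformal factor is $\lambda-2\log|\Psi-x_0|$, and its $t$-derivative tends to $-|m|$ in both cases. So the area is finite, and $\int_{[0,t]\times\s^1}K\,d\vol_g$ stays bounded by \eqref{liouville}. Then $\int|A|^2d\vol_g$ is finite by \eqref{algebra}, and Theorem \ref{removal} extends the map across each puncture as a possibly branched immersion.
\end{proof}

\end{document}
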